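# A short proof of the Luo–Wang $L^p$-Wasserstein estimate for diffusions without uniformly dissipative drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Wang proved exponential convergence in every Wasserstein distance $W_p$, with an explicit rate, for diffusions whose drift is dissipative only at large distances. We prove their theorem by applying Itô's formula, along the ordinary reflection coupling, to one explicit function. The differential inequality for this function takes one line and involves no case distinction. The proof gives an explicit prefactor and a rate more than 41 times the original one.

## 1. Introduction

### 1.1 The theorem

Let $\sigma$ be a fixed invertible $d\times d$ matrix and let $b:\mathbb R^d\to\mathbb R^d$ be Borel measurable. As in [LW], we assume that
$$dX_t=b(X_t)\,dt+\sigma\,dB_t \tag{1}$$
has a unique non-explosive solution from every starting point $x$. We write $\delta_xP_t$ for the law of $X_t$. For $p\ge1$, $W_p(\mu,\nu)^p$ is the infimum of $\mathbb E|X-Y|^p$ over all pairs with $X\sim\mu$ and $Y\sim\nu$. For $r>0$ put
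$$\kappa(r)=\sup\left\{\frac{\langle\sigma^{-1}(x-y),\,\sigma^{-1}(b(x)-b(y))\rangle}{2r}\ :\ |\sigma^{-1}(x-y)|=r\right\}.$$

**Theorem A** (Luo and Wang [LW, Theorem 1.3]). *Let $c>0$ and $\eta\ge0$. Suppose that $\kappa(r)\le-cr$ for $r\ge\eta$ and that $A:=\int_0^\eta\kappa^+(s)\,ds<\infty$. For $\varepsilon\in(0,c)$ let*
$$C_0(\varepsilon)=\max\left\{\frac{2e^2}{\varepsilon}\Big(1+\frac2{\sqrt\varepsilon}\Big)\sqrt{\frac2{c-\varepsilon}},\ \ \frac{2+\sqrt\varepsilon}{\varepsilon(1-e^{-2})}\Big[\frac{2\sqrt2e^2}{\sqrt{\varepsilon(c-\varepsilon)}}+\frac1{c-\varepsilon}\Big]\right\},$$
$$\lambda=\frac{\min\{2,2/\varepsilon\}}{C_0(\varepsilon)}\,e^{-A-c\eta^2/2}.$$
*Then for every $p>1$ there is a constant $C$ such that, for all $t>0$ and $x,y\in\mathbb R^d$,*
$$W_p(\delta_xP_t,\delta_yP_t)\le Ce^{-\lambda t/p}\max\{|x-y|^{1/p},\,|x-y|\}. \tag{2}$$

In [LW] the constant is written $C(c,\eta,\varepsilon,p)$. The constant produced there also depends on $\sigma$ and $A$, as does ours. Remark 2 shows that the dependence on $A$ cannot be removed.

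### 1.2 Earlier proofs

Eberle [E] proved exponential contraction for $p=1$. He used the reflection coupling of Lindvall and Rogers [LR] and a concave function of the distance, following Chen and Wang [CW]. For $p>1$ we know of two routes to (2).

**A test function of Gaussian growth.** Luo and Wang keep the reflection coupling. Their test function is a double integral suggested by the Chen–Wang variational formula. They analyse it in three lemmas, using l'Hôpital's rule, Gaussian tail bounds and integration by parts. The function grows roughly like $e^{\varepsilon r^2/2}$, so it gives (2) only for bounded $|x-y|$. A chaining argument then handles distant points.

**A modified coupling.** F.-Y. Wang [W, Theorem 2.1] proved an estimate of the form (2) on Riemannian manifolds, under the stronger short-range condition $\kappa(r)\le Kr$. Cheng, Thalmaier and Zhang [CTZ, Theorem 2.2] obtained explicit constants for $C^1$ drifts, allowing a continuous, locally integrable short-range bound.

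This second route uses a cutoff function and two independent Brownian motions to pass from reflection at short distances to synchronous coupling at long distances. One proves both a first-moment estimate and an almost sure bound on the distance, and then interpolates between them.

The stronger estimate with $|x-y|$ in place of the maximum in (2) is known under additional hypotheses, such as ultracontractivity [W] or large diffusivity [M1]. See [M2] for recent results. These do not cover the setting of Theorem A.

### 1.3 What is new

We prove the following statement, in which $\|\sigma\|$ is the operator norm.

**Theorem 1.** *Suppose that*
$$\kappa(r)\le q(r)-cr\qquad\text{for all }r>0, \tag{3}$$
*where $c>0$ and $q:(0,\infty)\to[0,\infty]$ is integrable. Let $M=\exp\int_0^\infty q$. Then for all $p\ge1$, $t\ge0$ and $x,y\in\mathbb R^d$, with $\rho=|\sigma^{-1}(x-y)|$,*
$$W_p(\delta_xP_t,\delta_yP_t)^p\le \|\sigma\|^p\,pM\,e^{-ct/M}\,\rho\,\Big(\rho^2+\frac{2p}c\Big)^{(p-1)/2}. \tag{4}$$

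The main contribution is the proof. We take the *derivative* of the test function to be a product,
$$f'(r)=\Big(r^2+\frac{2p}c\Big)^{(p-1)/2}\cdot\exp\int_r^\infty q .$$
Logarithmic derivatives add, so the two factors act independently. The second factor cancels $q$ and stays between $1$ and $M$. The first makes $f$ of order $\max\{r,r^p\}$, and uses up at most half of the dissipation $cr$ at every $r$.

As a result, we need none of the comparison lemmas or the chaining of the first route. We also need none of the cutoff, second Brownian motion, almost sure bound or interpolation of the second.

The exponential factor is the classical integrating factor of [CW, E]. For $p=1$, our $f$ is essentially the function of [CTZ] after a change of variable. The idea of a cost that is linear at zero and convex at infinity comes from [LW], and related costs appear in [JW, HMW, M2]. We have not seen the product above, with its one-line verification, used elsewhere.

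Section 2 proves Theorem 1 and Section 3 deduces Theorem A. Luo and Wang take the existence of the reflection coupling as given, and on that footing these two sections are the whole proof. Its existence is classical for locally Lipschitz $b$. To avoid assuming it for Borel $b$, we add a routine approximation argument in Section 4.

We use Itô's formula in the following standard form [RY, Chapter VI, Theorem 1.5 and Corollary 1.6].

> **(I)** Let $(r_t)$ be a continuous semimartingale, and let $f\in C^1$ have a locally absolutely continuous derivative. Then $df(r_t)=f'(r_t)\,dr_t+\frac12f''(r_t)\,d\langle r\rangle_t$. Moreover, $\int_0^t\mathbf 1_N(r_s)\,d\langle r\rangle_s=0$ for every Borel set $N$ of Lebesgue measure zero.

## 2. Proof of Theorem 1

The process $\sigma^{-1}X$ solves an equation of the form (1) with identity diffusion matrix and the same $\kappa$. Mapping back by $\sigma$ multiplies $W_p$ by at most $\|\sigma\|$. So we may assume that $\sigma=I$, and also that $x\ne y$.

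**Step 1: the test function.** Put
$$g(r)=\Big(r^2+\frac{2p}c\Big)^{(p-1)/2},\qquad f(r)=\int_0^r g(s)\exp\Big(\int_s^\infty q\Big)\,ds .$$
The function $g$ is nondecreasing, $g(r)\ge r^{p-1}$, and
$$\frac{g'(r)}{g(r)}=\frac{(p-1)r}{r^2+2p/c}\le\frac{cr}2 .$$
Since $g\le f'\le Mg$, we have
$$\frac{r^p}p\le f(r)\le Mr\,g(r)\le Mrf'(r). \tag{5}$$
The derivative $f'$ is locally absolutely continuous, and $f''/f'=g'/g-q$ almost everywhere. By (3) and (5), for almost every $r>0$,
$$f''+\kappa f'\ \le\ \Big(\frac{g'}g-cr\Big)f'\ \le\ -\frac c2\,rf'\ \le\ -\frac c{2M}\,f. \tag{6}$$

**Step 2: the coupling.** Let $b$ be locally Lipschitz; Section 4 removes this assumption. Start from $(X_0,Y_0)=(x,y)$ and solve
$$dX_t=b(X_t)\,dt+dB_t,\qquad dY_t=b(Y_t)\,dt+(I-2u_tu_t^{\top})\,dB_t,\qquad u_t=\frac{X_t-Y_t}{|X_t-Y_t|},$$
up to the meeting time $T$. Set $Y_t=X_t$ for $t\ge T$. The coefficients are locally Lipschitz off the diagonal. The matrix $I-2u_tu_t^\top$ is orthogonal, so by Lévy's characterization $Y$ also solves (1). Hence neither process explodes, and $(X_t,Y_t)$ couples $\delta_xP_t$ and $\delta_yP_t$.

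Let $r_t=|X_t-Y_t|$ and $d\beta_t=\langle u_t,dB_t\rangle$. The noise $2u_t\,d\beta_t$ in $X_t-Y_t$ is radial, so the equation for $r_t$ has no second-order term:
$$dr_t=\langle u_t,\,b(X_t)-b(Y_t)\rangle\,dt+2\,d\beta_t,\qquad t<T.$$
The drift is at most $2\kappa(r_t)$, and $d\langle r\rangle_t=4\,dt$. By (I), the drift of $f(r_t)$ is at most $2(f''+\kappa f')(r_t)$, and the null set excluded in (6) plays no role. Therefore
$$d\big(e^{ct/M}f(r_t)\big)\le 2e^{ct/M}f'(r_t)\,d\beta_t,\qquad t<T.$$

Stop at the first exit time $T_n$ of $r_t$ from $(1/n,n)$ and take expectations. Since $f\ge0$,
$$e^{ct/M}\,\mathbb E\big[f(r_t)\mathbf 1_{\{t<T_n\}}\big]\le f(\rho).$$
The events $\{t<T_n\}$ increase to $\{t<T\}$, and $f(r_t)=0$ for $t\ge T$. Hence $\mathbb Ef(r_t)\le e^{-ct/M}f(\rho)$. By (5),
$$W_p(\delta_xP_t,\delta_yP_t)^p\le\mathbb E\,r_t^p\le p\,\mathbb Ef(r_t)\le pM\,e^{-ct/M}\rho\,g(\rho).$$
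This is (4). ∎

## 3. Proof of Theorem A

Condition (3) holds with $q(r)=(\kappa^+(r)+cr)\mathbf 1_{\{r<\eta\}}$, and then $M=e^{A+c\eta^2/2}$.

To compare the rates, keep only the first entry of the maximum defining $C_0(\varepsilon)$ and use $\sqrt{\varepsilon(c-\varepsilon)}\le c/2$:
$$C_0(\varepsilon)\ge\frac{4\sqrt2\,e^2}{\varepsilon\sqrt{\varepsilon(c-\varepsilon)}}\ge\frac{8\sqrt2\,e^2}{\varepsilon c}.$$
It follows that
$$\lambda\le\frac{2/\varepsilon}{C_0(\varepsilon)M}\le\frac{c}{4\sqrt2\,e^2M}<\frac1{41}\cdot\frac cM .$$

Let $a=\|\sigma^{-1}\|$. Then $\rho\le a|x-y|$, so
$$\rho\,g(\rho)\le a\,g(a)\max\{|x-y|,\,|x-y|^p\}.$$
Taking $p$-th roots in (4) gives (2), with the larger rate $c/M$ in place of $\lambda$ and with
$$C=\|\sigma\|\,(pMa)^{1/p}\Big(a^2+\frac{2p}c\Big)^{(p-1)/(2p)}.$$
This proves Theorem A. ∎

## 4. Borel drifts

Let $\sigma=I$, and let $b$ be Borel and satisfy (3). We deduce (4) from the locally Lipschitz case.

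**The drift is locally bounded.** Let $r=|x-y|>0$ and $u=(x-y)/r$. For $0<s<r$, inserting the point $y+su$ gives
$$\langle u,b(x)-b(y)\rangle\le2q(r-s)+2q(s).$$
Integrating over $s\in(0,r)$ yields
$$\langle x-y,\,b(x)-b(y)\rangle\le4\log M\qquad\text{for all }x,y. \tag{7}$$
Given $|x|\le R$, choose $y\in\{-R-1,R+1\}^d$ with $y_ib_i(x)\le0$ for every $i$. Then
$$|b(x)|\le\langle x-y,b(x)\rangle\le4\log M+|x-y|\,|b(y)|.$$
Only finitely many points $y$ occur, so $b$ is bounded on $\{|x|\le R\}$.

**Mollification.** Let $b_n=b*\phi_n$, where the $\phi_n\ge0$ are standard compactly supported mollifiers. The $b_n$ are smooth, are locally bounded uniformly in $n$, and converge to $b$ almost everywhere.

Each $b_n$ is an average of translates of $b$. It therefore satisfies (3) and (7) with the same $q$ and $c$. In particular $\langle x,b_n(x)\rangle\le4\log M+|b_n(0)||x|$, which rules out explosion. By Section 2, the semigroup $P^n_t$ with drift $b_n$ satisfies (4), with a right side independent of $n$.

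**Passage to the limit.** Let $\mathbb W$ be the law of Brownian motion $(w_s)_{s\le t}$ started at $x$. A non-explosive solution started at $x$, with a locally bounded drift $v$, has law $D_v\cdot\mathbb W$ on $[0,t]$, where
$$D_v=\exp\Big(\int_0^t\langle v(w_s),dw_s\rangle-\frac12\int_0^t|v(w_s)|^2\,ds\Big).$$
Indeed, Girsanov's theorem for bounded drifts gives this identity on the paths that stay in a given ball, and we let the radius tend to infinity.

Almost every Brownian path is bounded on $[0,t]$ and spends zero time in the null set where $b_n\not\to b$. By dominated convergence, $\int_0^t|b_n-b|^2(w_s)\,ds\to0$ almost surely. Hence $D_{b_n}\to D_b$ in probability. These are probability densities, so Scheffé's lemma gives convergence in $L^1(\mathbb W)$.

Thus $\delta_xP_t^n\to\delta_xP_t$ in total variation, and likewise for $y$. Finally, $W_p$ is lower semicontinuous under weak convergence: the optimal couplings are tight, and Fatou's lemma applies to any weak limit. So (4) holds for $P_t$. ∎

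## 5. Remarks

**Remark 1 (other costs).** Take $\sigma=I$ and $b$ locally Lipschitz. Let $g$ be any positive nondecreasing $C^1$ function with $g'(r)\le\theta r g(r)$, where $0\le\theta<c$, and put $G(r)=\int_0^rg$. Define $f$ from $g$ as in Step 1. Then $G\le f\le MG$, and (6) holds with $c-\theta$ in place of $c/2$. Step 2 gives
$$\mathbb E\,G(r_t)\le M e^{-2(c-\theta)t/M}\,G(|x-y|).$$
The choice $g(r)=e^{\theta r^2/2}$ gives a cost of Gaussian growth, as in [LW]. The choice $g=1$, $\theta=0$ gives Eberle's $W_1$ contraction in the form
$$W_1(\delta_xP_t,\delta_yP_t)\le Me^{-2ct/M}|x-y|.$$
This is an equality for $b(x)=-2cx$ and $q=0$.

**Remark 2 (the constant in (2) must depend on $A$).** Take $d=1$, $\sigma=1$ and $b(x)=N(x-x^3)$ with $N\ge1$. Then $\kappa(r)=\frac N2r(1-r^2/4)$, so $c=1$ and $\eta=4$ are admissible for every $N$.

The process $Z_s=X_{s/N}$ solves $dZ_s=(Z_s-Z_s^3)\,ds+N^{-1/2}d\widetilde B_s$ for a Brownian motion $\widetilde B$. As $N\to\infty$, $Z_s$ converges in law to the value $\varphi_s(x)$ of the flow of $\dot z=z-z^3$. Suppose that (2) held with $C$ independent of $N$. Taking $0<x\le\frac12$, $y=-x$ and $t=s/N$ would give $2\varphi_s(x)\le C(2x)^{1/p}$. Letting $s\to\infty$ gives $2\le C(2x)^{1/p}$, which fails for small $x$.

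**Remark 3 (dependence on $p$).** Our constant $C$ grows like $\sqrt p$ as $p\to\infty$. Theorem A allows any dependence on $p$. The modified coupling of [W, CTZ] gives a prefactor bounded in $p$, a refinement that we do not claim here.
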